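\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\Md}{M_{\mathrm{dyn}}}
\begin{document}

\title{The least mass behind a galactic rotation curve\\
given an arbitrary smeared source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Rahaman et al.\ and Kuhfittig and Gladney have argued that the smeared
sources of noncommutative geometry can replace dark matter, and the
latter concluded that smearing is necessary and sufficient for stable
orbits. For an isolated, static, spherical galaxy we show that the
actual condition is one on the total mass. The smearing profile and the
pressures are arbitrary, and no weak-field approximation is made. There
are three results. (1) For a prescribed stable rotation curve, we find
exactly which total masses are compatible with the null, weak, or
dominant energy condition. (2) The ratio of the dynamical mass to the
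total mass is less than $e^{3/4}$, $e^{1/2}$, or $e^{3/8}$, respectively.
For a long flat curve the last constant drops to $e^{1/4}$. All these
constants are best possible. (3) A Lorentzian source of width
$\sqrt{\theta}$ that obeys the null energy condition has sub-Keplerian
orbital speeds, and any flat part of its rotation curve is shorter than
$12\sqrt{\theta}$.\\

\noindent
PACS numbers: 04.20.Cv, 04.20.Jb, 95.35.+d\\

\noindent
\textbf{Keywords:} Galactic Rotation Curves; Noncommutative Geometry;
Energy Conditions
\end{abstract}

\section{Introduction}

Noncommutative geometry was offered as a substitute for galactic dark
matter in Ref.~\cite{Rahaman}, where the source is smeared by a Gaussian.
Kuhfittig and Gladney \cite{KG} used a Lorentzian, exhibited one stable
orbit on a flat rotation curve, and concluded that smearing is necessary
and sufficient for stability. The proposal is developed in
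Ref.~\cite{Klater}, and smeared profiles are fitted to observed curves in
Ref.~\cite{fits}.

The proposal draws on a real freedom. Since pressure gravitates, a
rotation curve does not determine the mass function
\cite{BK,Lake,FV,Nunez}. Halos have been constructed with no mass
\cite{GM}, and with an adjustable mass subject to the weak energy
condition \cite{Mallary}. The null energy condition has also been imposed
on halos reconstructed from a given curve \cite{Caputo}. To our
knowledge, it has not been determined how small the \emph{total} mass can
be when the halo is part of an isolated system and no equation of state
is assumed. The strong energy condition would make the Komar mass
monotone, but smeared sources can violate that condition \cite{NSS}.

The problem is formulated in Sec.~\ref{S:setup} and solved in
Sec.~\ref{S:solution}. In Sec.~\ref{S:need} we deduce sharp limits on the
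amount of dark matter that any smearing can replace, and stronger limits
for the two standard profiles.

\section{Smeared sources and stable rotation curves}\label{S:setup}

Noncommutativity is usually modeled by keeping the Einstein equations and
spreading a point mass $M$ over a length $\sqrt{\theta}$. The standard
densities are \cite{NSS,NM}
\begin{equation}\label{E:profiles}
 \rho_G=\frac{M e^{-r^2/4\theta}}{(4\pi\theta)^{3/2}},\qquad
 \rho_L=\frac{M\sqrt{\theta}}{\pi^2(r^2+\theta)^2}.
\end{equation}
We leave the density arbitrary until Sec.~\ref{S:profiles}, so smeared
shells \cite{KG} and their superpositions \cite{Klater} are included.

With $c=G=1$, write
\begin{equation}
 ds^2=-e^{\nu}dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
 f=1-\frac{2m(r)}{r},\qquad w=\frac{r\nu'}{2}.
\end{equation}
A dot will denote $r\,d/dr$. The field equations are
\begin{align}
 8\pi r^2\rho&=1-f-\dot f,\label{E:rho}\\
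 8\pi r^2p_r&=f(1+2w)-1=:P,\label{E:pr}\\
 8\pi r^2p_t&=f(\dot w+w^2)+\tfrac12(1+w)\dot f.\label{E:pt}
\end{align}

A \emph{model of total mass $M$} is a pair of locally Lipschitz functions
$f>0$ and $w$ on $(0,\infty)$ with two properties. The center is regular,
meaning that $f-1$, $\dot f$, $w$, and $\dot w$ are $O(r^2)$. The system
is isolated, meaning that
\begin{equation}\label{E:falloff}
 m\to M\quad\text{and}\quad rw\to M\qquad(r\to\infty).
\end{equation}
The second limit is the usual falloff $r^3p_r\to0$. Relations containing
derivatives are understood almost everywhere. The density may therefore
jump, but there are no singular shells.

The radial equation for timelike geodesics is
\[
 (dr/d\tau)^2=E^2+V(r)=f\,(E^2e^{-\nu}-1-L^2/r^2).
\]
Where $0<w<1$ there is a circular orbit. Its speed relative to static
observers is $v=\sqrt w$, and on this orbit
\begin{equation}\label{E:orbit}
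 E^2=\frac{e^{\nu}}{1-w},\qquad L^2=\frac{r^2w}{1-w},\qquad
 V''=-\frac{2f\,[\dot w+2w(1-w)]}{r^2(1-w)}.
\end{equation}
We call a rotation curve or a model \emph{stable} if, throughout,
\begin{equation}\label{E:stable}
 0<w<1\quad\text{and}\quad\dot w+2w(1-w)\ge0,
\end{equation}
and \emph{strictly stable} where the last inequality is strict. That
inequality says that $L(r)$ is nondecreasing.

As is known \cite{Lake}, this criterion does not involve $m$. On a flat
curve $V''=-4fw/r^2<0$ at every radius, with or without smearing, so the
necessity claimed in Ref.~\cite{KG} does not hold. (There $V''$ is
evaluated away from an orbit while $E$ and $L$ keep their values on that
orbit.) The mass enters only through the field equations.

For $0<w<1$, Eqs.~(\ref{E:rho})--(\ref{E:pt}) turn each energy inequality
into an upper bound on $\dot f$:
\begin{equation}\label{E:F}
\begin{aligned}
 \rho+p_r\ge0&\iff\dot f\le F_1:=2fw,\\
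 \rho+p_t\ge0&\iff\dot f\le F_2:=\frac{2[1-f+f(\dot w+w^2)]}{1-w},\\
 \rho\ge0&\iff\dot f\le F_3:=1-f,\\
 \rho\ge p_r&\iff\dot f\le F_4:=2-2f(1+w),\\
 \rho\ge p_t&\iff\dot f\le F_5:=\frac{2[1-f-f(\dot w+w^2)]}{3+w}.
\end{aligned}
\end{equation}
The null, weak, and dominant energy conditions (NEC, WEC, DEC) thus read
$\dot f\le F$, where $F$ is the minimum of the first two, the first
three, or all five of the $F_i$.

Finally, the \emph{dynamical mass} is the Schwarzschild mass that would
produce the speed $v$ at radius $r$:
\begin{equation}\label{E:Mdyn}
 \Md(r)=\frac{rv^2}{1+2v^2}.
\end{equation}
For galactic speeds this is the Newtonian estimate $rv^2$.

\section{The least total mass}\label{S:solution}

Suppose that a stable rotation curve is known on $(0,R]$, with $w$
locally Lipschitz, $w,\dot w=O(r^2)$, and $w_0=w(R)<1/4$. We first
minimize the mass inside $R$. We then minimize over all continuations
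beyond $R$, in the spirit of Bartnik's quasilocal mass \cite{Bartnik}.

\subsection{The interior}\label{S:interior}

Once $w$ is given, $F$ is a function of $r$ and $f$. We show that
\begin{equation}\label{E:fstar}
 \dot f_*=F(r,f_*),\qquad f_*(0+)=1,
\end{equation}
has a unique solution, which gives the least possible mass function.

Each $F_i$ is affine in $f$, with bounded coefficients. The slope of
$F_1$ is $O(r^2)$, and the other slopes have negative limits as $r\to0$.
Hence there is a constant $C$ such that
\begin{equation}\label{E:onesided}
 |F(r,1)|\le Cr^2,\qquad
 F(r,f_1)-F(r,f_2)\le Cr^2(f_1-f_2)\quad(f_1\ge f_2).
\end{equation}
Let $f_\epsilon$ solve $\dot f=F$ on $[\epsilon,R]$ with
$f_\epsilon(\epsilon)=1$. Gronwall's inequality gives
$|f_\epsilon-1|\le e^{Cr^2/2}-1$, and then
$|f_\epsilon-f_{\epsilon'}|=O(\epsilon^2)$ on $[\epsilon,R]$ for
$\epsilon'<\epsilon$. So the $f_\epsilon$ converge to a solution $f_*$,
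and $f_*-1$ and $\dot f_*$ are $O(r^2)$. Since $F(r,0)=0$ and $F$ is
Lipschitz in $f$, this solution never reaches zero.

Now let $\dot f\le F(r,f)$ and $f(0+)=1$. By (\ref{E:onesided}),
$e^{-Cr^2/2}\max(f-f_*,0)$ is nonincreasing, and it tends to zero at the
center. Therefore
\begin{equation}\label{E:interior}
 f\le f_*\quad\text{on }(0,R].
\end{equation}
This also proves uniqueness. The pair $(f_*,w)$ itself obeys the energy
condition.

\subsection{Comparison with the Schwarzschild solution}

Consider a solution on $[R,\infty)$ that satisfies (\ref{E:falloff}) and
the NEC. Stability is not needed in this subsection. Put
\[
 h=\sqrt f,\qquad u=h(1-w),\qquad q=h(3+w).
\]
The field equations give
\begin{align}
 8\pi r^2(\rho+p_r)&=2h\,(h-u-\dot h),\label{E:h}\\
 8\pi r^2(\rho+p_t)&=1+u^2-2hu-h\dot u,\label{E:u}\\
 8\pi r^2(\rho-p_t)&=h\,[\Gamma(h,q)-\dot q],\qquad
 \Gamma=\frac{1-q^2}{h}+6q-10h.\label{E:q}
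\end{align}
All three vanish for the Schwarzschild solution of mass $\mu>0$, for
which
\[
 h_\mu^2=1-\frac{2\mu}{r},\quad w_\mu=\frac{\mu}{r-2\mu},\quad
 u_\mu=\frac{3h_\mu^2-1}{2h_\mu},\quad q_\mu=\frac{5h_\mu^2+1}{2h_\mu}.
\]
At fixed $r$, both $h_\mu$ and $u_\mu$ decrease strictly with $\mu$, and
so does $q_\mu$ for $\mu\le r/6$. We claim that, for every positive
$\mu\ge M$,
\begin{align}
 h\ge h_\mu\ \text{ and }\ u\ge u_\mu&\qquad\text{for }r>2\mu,
 \label{E:comp}\\
 q\ge q_\mu&\qquad\text{for }r\ge6\mu,\text{ if the DEC holds}.
 \label{E:compq}
\end{align}
The proof is a comparison argument of Kamke's type \cite{Kamke}, run
inward from infinity.

By continuity we may take $\mu>M$. Up to terms $o(1/r)$, we have
$h=1-M/r$, $u=1-2M/r$, and $q=3-2M/r$. So $\alpha=h-h_\mu$,
$\beta=u-u_\mu$, and $\gamma=q-q_\mu$ are positive for large $r$. By
Eqs.~(\ref{E:h}) and (\ref{E:u}),
\begin{equation}\label{E:ab}
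 \dot\alpha\le\alpha-\beta,\qquad
 \dot\beta\le\Big(\frac{u+u_\mu}{h}-2\Big)\beta
 -\frac{1+u_\mu^2}{hh_\mu}\,\alpha.
\end{equation}
Suppose that $\alpha$ or $\beta$ vanishes somewhere, and take the largest
such radius. Beyond it both are positive, so the last term in each
inequality may be dropped. By Gronwall's inequality, the function that
vanished cannot then become positive. This contradiction proves
(\ref{E:comp}).

Under the DEC, Eq.~(\ref{E:q}) gives
\begin{equation}\label{E:gamma}
 \dot\gamma\le\Big(6-\frac{q+q_\mu}{h}\Big)\gamma
 +[\Gamma(h,q_\mu)-\Gamma(h_\mu,q_\mu)].
\end{equation}
For $r\ge6\mu$ we have $q_\mu>1$ and $w_\mu\le1/4$. So for $h\ge h_\mu$,
\[
 \partial_h\Gamma(h,q_\mu)=\frac{q_\mu^2-1}{h^2}-10
 \le w_\mu^2+4w_\mu-2<0.
\]
The square bracket in (\ref{E:gamma}) is therefore nonpositive, and it is
negative where $h>h_\mu$. The same Gronwall argument now proves
(\ref{E:compq}).

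In the next two subsections we fix a number $f_0>0$ and consider stable
solutions on $[R,\infty)$ that satisfy (\ref{E:falloff}), the chosen
energy condition, and
\begin{equation}\label{E:data}
 w(R)=w_0,\qquad f(R)\le f_0.
\end{equation}
The least mass depends on the sign of $P_0=f_0(1+2w_0)-1$.

\subsection{$P_0\ge0$}\label{S:positive}

Let $L_0^2=R^2w_0/(1-w_0)$. Since $L$ is nondecreasing,
\begin{equation}\label{E:wbar}
 w\ge\bar w:=\frac{L_0^2}{L_0^2+r^2}\qquad(r\ge R).
\end{equation}
Define a comparison layer by $w=\bar w$, $p_t=-\rho$, and
$\bar f(R)=f_0$. It satisfies
\begin{equation}\label{E:layer}
 \dot{\bar w}=-2\bar w(1-\bar w),\qquad
 \dot{\bar f}=F_2=\frac{2}{1-\bar w}-2\bar f(1+3\bar w).
\end{equation}
Differentiation shows that the quantity
\begin{equation}\label{E:integral}
 \frac{\bar f(1-\bar w)^4-1}{\bar w}+\bar w-2\ln\bar w
 =S(\bar w)+\frac{\bar P\,(1-\bar w)^4}{\bar w(1+2\bar w)}
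\end{equation}
is constant. Here $\bar P=\bar f(1+2\bar w)-1$ and
\begin{equation}\label{E:S}
\begin{aligned}
 S(t)&=-2\ln t-\frac{(1-t)(6-t+t^2)}{1+2t},\\
 S'(t)&=-\frac{(1-4t)(2+t)(1-t)^2}{t(1+2t)^2}.
\end{aligned}
\end{equation}
On $(0,1/4)$ we have $S'<0$, and $S(0+)=\infty$. So exactly one
$x\in(0,w_0]$ satisfies
\begin{equation}\label{E:x}
 S(x)-S(w_0)=\Delta:=\frac{P_0(1-w_0)^4}{w_0(1+2w_0)}.
\end{equation}
By Eq.~(\ref{E:integral}), $\bar P$ is positive until $\bar w$ reaches
$x$, where it has a simple zero. This happens at
$r_1=L_0\sqrt{(1-x)/x}$. At that radius $(\bar f,\bar w)$ agrees with the
Schwarzschild solution of mass $r_1x/(1+2x)$, that is,
\begin{equation}\label{E:MstarA}
 M_*=L_0\,g(x),\qquad g(t)=\frac{\sqrt{t(1-t)}}{1+2t}.
\end{equation}
Since $x<1/4$, we have $r_1>6M_*$.

To see that no smaller mass is possible, let $y=u^2=f(1-w)^2$. From
Eq.~(\ref{E:u}), the NEC, and (\ref{E:wbar}),
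\[
 \dot y\le2(1-w)-2(1+w)y\le2(1-\bar w)-2(1+\bar w)y.
\]
The layer satisfies this with equality, and $y(R)\le\bar y(R)$. Hence
$y\le\bar y$ on $[R,r_1]$, and so $u(r_1)\le u_{M_*}(r_1)$. If $M<M_*$,
choose a positive $\mu$ between them. Then (\ref{E:comp}) gives
$u(r_1)\ge u_\mu(r_1)>u_{M_*}(r_1)$, a contradiction. Thus
\begin{equation}\label{E:lowerA}
 M\ge M_*.
\end{equation}

To see that $M_*$ is attained, note that on $[R,r_1]$ the layer has
$\bar f\ge1/(1+2\bar w)$ and $\bar w<1/4$. Therefore
\[
 8\pi r^2(\rho-p_r)=F_4-F_2
 =2\bar w\Big(2\bar f-\frac1{1-\bar w}\Big)>0.
\]
So $\rho>p_r\ge0$ and $p_t=-\rho$, and all three energy conditions hold.
Joining the layer to the Schwarzschild solution at $r_1$ gives a stable
exterior with $f(R)=f_0$ and mass $M_*$.

The orbits in the layer are marginally stable, but they can be made
strictly stable at an arbitrarily small cost in mass. If $P_0=0$, there
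is no layer. Otherwise replace (\ref{E:layer}) by
$\dot w=-(2-\epsilon)w(1-w)$ and $\dot f=F_2$. The zero of $\bar P$ is
simple, and the other four inequalities in (\ref{E:F}) are strict on
$[R,r_1]$. Both properties persist for small $\epsilon>0$. Joining to the
Schwarzschild solution where $P=0$ gives strictly stable exteriors whose
masses tend to $M_*$.

\subsection{$P_0<0$}\label{S:negative}

Here we assume $f_0\ge4/5$, which excludes only very compact objects.
Define $M_*\in(0,R/6)$ by
\begin{equation}\label{E:MstarB}
\begin{aligned}
 1-2M_*/R&=f_0&&\text{(NEC or WEC)},\\
 \frac{3-5M_*/R}{\sqrt{1-2M_*/R}}&=\sqrt{f_0}\,(3+w_0)&&\text{(DEC)}.
\end{aligned}
\end{equation}
The left side of the second equation is $q_{M_*}(R)$. It decreases from
$3$ to $\frac{13}{4}\sqrt{2/3}$ on the stated interval. The right side
lies between these values because $4/5\le f_0<1/(1+2w_0)$, so the root
exists and is unique. Applying (\ref{E:comp}) or (\ref{E:compq}) at $r=R$
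and using (\ref{E:data}), we obtain $M\ge M_*$ as before.

To approach this value, continue the data $(f_0,w_0)$ by $\dot w=N$ and
$\dot f=F$, with $N$ a large constant. This layer is strictly stable and
obeys the energy condition. As $N\to\infty$, the right side of
$df/dw=F/N$ converges locally uniformly. The limit is $0$ for the NEC and
WEC, and $-2f/(3+w)$ for the DEC. So the limiting curve has constant $h$
or constant $q$, respectively. Along either curve $P$ increases strictly
with $w$ for $0<w<1$, and by (\ref{E:MstarB}) it vanishes at
$w=w_{M_*}(R)$. In particular,
\begin{equation}\label{E:order}
 w_0<w_{M_*}(R)<1/4.
\end{equation}
For large $N$, then, $P$ vanishes at a value of $w$ close to $w_{M_*}(R)$
and at a radius close to $R$. Attaching the Schwarzschild solution there
gives strictly stable exteriors whose masses tend to $M_*$.

The value $M=M_*$ itself does not occur. Suppose that it did, and take
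$\mu=M_*$. For the NEC or WEC we would have $\alpha(R)=0$, and
$\beta(R)>0$ by (\ref{E:order}). Then (\ref{E:ab}) makes $\alpha$
negative just beyond $R$, contrary to (\ref{E:comp}). For the DEC we
would have $\gamma(R)=0$, and $\alpha(R)>0$ by (\ref{E:order}). Then
(\ref{E:gamma}) makes $\gamma$ negative, contrary to (\ref{E:compq}).

\subsection{The necessary and sufficient condition}

Now take $f_0=f_*(R)$. By (\ref{E:interior}), every model with the given
curve that obeys the energy condition satisfies (\ref{E:data}), so the
lower bounds apply to it. Conversely, each exterior constructed above
joins continuously to $(f_*,w)$.

It remains to reach every larger mass $M$, which can be done with an
Einstein cluster \cite{Einstein}. On a bounded interval in the vacuum
region beyond $r=6M$, let $m$ rise smoothly to $M$, and set
$w=m/(r-2m)$. Then $\rho\ge0$, $p_r=0$, and $p_t=w\rho/2$, so the DEC
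holds. The orbits are strictly stable because $L^2=mr^2/(r-3m)$ has
positive partial derivatives in $m$ and $r$ when $r>6m$. We have proved
the following.

\begin{theorem}\label{T:least}
Let $w$ be a stable rotation curve on $(0,R]$, regular at the center,
with $w_0=w(R)<1/4$. Fix the NEC, WEC, or DEC, let $f_*$ solve
Eq.~(\ref{E:fstar}), and put $f_0=f_*(R)$ and $P_0=f_0(1+2w_0)-1$.
Consider stable models that have this rotation curve and obey the energy
condition.

(a) If $P_0\ge0$, such a model of total mass $M$ exists if and only if
$M\ge M_*$, with $M_*$ given by Eqs.~(\ref{E:x}) and (\ref{E:MstarA}).

(b) If $P_0<0$ and $f_0\ge4/5$, it exists if and only if $M>M_*$, with
$M_*$ given by Eq.~(\ref{E:MstarB}).

In both cases, if $M>M_*$, the orbits beyond $R$ can be made strictly
stable.
\end{theorem}

\section{The need for additional mass}\label{S:need}

Smearing redistributes mass without changing its total. To replace dark
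matter it must therefore make $\Md$ much larger than $M$. We now find how
large the ratio can be.

\subsection{Arbitrary smearing}

In the setting of Sec.~\ref{S:positive}, $\Md(R)=L_0g(w_0)$. Moreover,
\[
 \frac{g'}{g}=\frac{1-4t}{2t(1-t)(1+2t)}=-k(t)S'(t),\qquad
 k(t)=\frac{1+2t}{2(2+t)(1-t)^3}.
\]
The function $k$ is increasing, and $k(0)=1/4$. Integrating from $x$ to
$w_0$ and using Eq.~(\ref{E:x}), we get
\begin{equation}\label{E:log}
 \frac{\Delta}{4}\le\ln\frac{\Md(R)}{M_*}
 \le k(w_0)\Delta=\frac{P_0(1-w_0)}{2w_0(2+w_0)}.
\end{equation}
So it suffices to bound $P(R)$ from the inside.

In any stable model,
\begin{equation}\label{E:inner}
 f\le\frac1{1-w}\ \ \text{(NEC)},\qquad f\le1\ \ \text{(WEC)},\qquad
 f\le\frac2{2+w}\ \ \text{(DEC)}.
\end{equation}
For the first bound, put $Z=hu=f(1-w)$. Since $u>0$, Eqs.~(\ref{E:h}) and
(\ref{E:u}) give $\dot Z\le1-Z$. Hence $r(1-Z)$ is nondecreasing, and it
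vanishes at the center. (This is the monotonicity of $m+4\pi r^3p_r/3$
found by Yang and L\"u \cite{YL}.) The second bound says that $m\ge0$.
For the third, put $Y=f(2+w)$. The inequalities $\dot f\le F_5$ and
$\dot f\le F_4$ give
\[
 \dot Y=\big[\tfrac12(3+w)\dot f+f\dot w\big]+\tfrac12(1+w)\dot f
 \le2+w-2f(1+w+w^2).
\]
Wherever $Y\ge2$, the right side is at most $-3w^2/(2+w)$. Since
$Y(0+)=2$, it follows that $Y\le2$.

Suppose now that $w=w_0$ on $[a,R]$, and put $\eta=a^2/R^2$. We allow
$a=R$, in which case nothing is assumed about flatness. On the flat part,
\[
 F_2=2(1+w_0)\Big[\frac1{1-w_0^2}-f\Big],\qquad
 F_4=2(1+w_0)\Big[\frac1{1+w_0}-f\Big].
\]
Integrate from $a$, using (\ref{E:inner}) there and
$(a/R)^{2+2w_0}\le\eta$. The result is
\[
 f(R)\le\frac{1+\eta w_0}{1-w_0^2}\ \ \text{(NEC)},\qquad
 f(R)\le\frac1{1+w_0}\Big(1+\frac{\eta w_0}{2+w_0}\Big)\ \ \text{(DEC)}.
\]
For the NEC, WEC, and DEC, respectively, $P(R)/w_0$ is therefore at most
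\[
 \frac{2+w_0+(1+2w_0)\eta}{1-w_0^2},\qquad 2,\qquad
 \frac1{1+w_0}+\frac{(1+2w_0)\eta}{(1+w_0)(2+w_0)}.
\]
Each of these is at most $4\kappa/(1-w_0)$, where
\begin{equation}\label{E:kappa}
 \kappa=\frac12+\frac\eta4\ \ \text{(NEC)},\qquad
 \kappa=\frac12\ \ \text{(WEC)},\qquad
 \kappa=\frac14+\frac\eta8\ \ \text{(DEC)}.
\end{equation}
The first comparison reduces to $\eta\le1$, and the third follows from
$2(1-w_0)(1+2w_0)\le(1+w_0)(2+w_0)$. So (\ref{E:data}) holds with $f_0$
chosen to make $P_0=4\kappa w_0/(1-w_0)$. Inequalities (\ref{E:lowerA})
and (\ref{E:log}) then give
\begin{equation}\label{E:ratio}
 \ln\frac{\Md(R)}{M}\le\frac{2\kappa}{2+w_0}<\kappa.
\end{equation}

To show that $\kappa$ cannot be lowered, fix $a$ and $R$ and let $w_0$ be
small. In each of the following interiors, $w$ rises to $w_0$ at $r=a$
and then stays constant, so the orbits are stable. The constant $\sigma$
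is fixed by $w(a)=w_0$.

\emph{NEC.} For $r\le a$ take the anti-de Sitter core $f=1+\sigma r^2$,
$w=\sigma r^2/f$, which has $p_r=p_t=-\rho$. On $[a,R]$ solve
$\dot f=F_2$. Then $f$ decreases, so $\dot f\le F_1$ as well. We find
$P(R)=(2+\eta)w_0+O(w_0^2)$.

\emph{WEC.} Take $f=1$ and $w=w_0\min(r^2/a^2,1)$. Then $\rho=0$, both
pressures are nonnegative, and $P(R)=2w_0$.

\emph{DEC.} For $r\le a$ take the constant-density Schwarzschild interior
with $h^2=1-\sigma r^2$ and $e^{\nu/2}\propto3-2h$. It has
\[
 w=\frac{2(1-h^2)}{h(3-2h)},\qquad
 0<p_r=p_t=\frac{2h-1}{3-2h}\,\rho\le\rho,
\]
and $f(a)=1-w_0/2+O(w_0^2)$. On $[a,R]$ solve $\dot f=F_4$, so that
$p_r=\rho$. Up to terms $O(w_0^2)$,
\[
 8\pi r^2\rho=P=w_0\Big(1+\frac{a^2}{2r^2}\Big),\qquad
 8\pi r^2p_t=-\frac{w_0a^2}{2r^2}.
\]
Hence the DEC holds for small $w_0$.

In all three cases $P(R)=4\kappa w_0+O(w_0^2)$. Attach the least-mass
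exterior of Sec.~\ref{S:positive}. As $w_0\to0$ we have
$\Delta/4\to\kappa$, so by (\ref{E:log}) the ratio $\Md(R)/M$ tends to
$e^\kappa$. This establishes our second result.

\begin{theorem}\label{T:constants}
Let a stable model of total mass $M$ obey the NEC, WEC, or DEC. If its
orbital speed equals $v<1/2$ on $[a,R]$, where $0<a\le R$, then
\begin{equation}\label{E:main}
 \frac{Rv^2}{1+2v^2}<e^{\kappa}M,
\end{equation}
with $\kappa$ given by (\ref{E:kappa}). For each value of $a/R$, no
smaller constant is valid.
\end{theorem}

The constants are approached as $v\to0$, which is the galactic regime.
Their extreme values are as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
 & NEC & WEC & DEC\\
\hline
any curve ($a=R$) & $e^{3/4}\approx2.12$ & $e^{1/2}\approx1.65$
 & $e^{3/8}\approx1.45$\\
long flat curve ($a/R\to0$) & $e^{1/2}\approx1.65$ & $e^{1/2}\approx1.65$
 & $e^{1/4}\approx1.28$\\
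\hline
\end{tabular}
\end{center}

The proof uses less than the theorem assumes. Beyond $R$, stability is
needed only up to $r_1$. Since $M_*r_1<L_0^2$, we have
$r_1<e^\kappa R(1+2v^2)/(1-v^2)$, which is less than $2.2R$ for galactic
speeds. Also, the constant $e^{1/2}$ requires only $m(R)\ge0$ and the NEC
beyond $R$, so it remains valid in the presence of a central black hole.

For example, let $M=10^{11}M_\odot$ and $v=300$~km/s. Then
$M/v^2\approx4.8$~kpc. Under the WEC the flat part of the curve must end
before $8$~kpc, however the mass is smeared.

\subsection{Lorentzian and Gaussian smearing}\label{S:profiles}

For the profiles (\ref{E:profiles}) more can be said, even without
stability. Consider a model with $M>0$ and $\rho\ge0$ that obeys the NEC,
and a radius at which $0<w<1$. We first show that
\begin{equation}\label{E:twosided}
 m-rm'\le\Md\le2M-m.
\end{equation}
Put $n=m-rm'\le m$. The inequality $\dot f\le F_1$ reads $w(r-2m)\ge n$.
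Hence $w(r-2n)\ge n$, which is the lower bound. The upper bound is
immediate for $r\le3M$, because $\Md<r/3$ and $m\le M$. For $r>3M$, write
$h^2/h_M^2=1+2\xi$ with $\xi=(M-m)/(r-2M)\ge0$. By (\ref{E:comp}),
\[
 1-w\ge(1-w_M)(1+2\xi)^{-1/2}\ge(1-w_M)(1-\xi)\ge1-w_M-\xi.
\]
Thus $w\le(2M-m)/(r-2M)$, and so
$\Md\le r(2M-m)/(r+2M-2m)\le2M-m$.

Next, suppose that
\begin{equation}\label{E:tail}
 \rho\le\frac{M\ell}{\pi^2r^4}
\end{equation}
for some length $\ell$. For $\rho_L$ we can take $\ell=\sqrt\theta$. For
$\rho_G$ we can take $\ell=2\sqrt\theta$, since the maximum of
$r^4\rho_G$ is $8M\sqrt\theta/(e^2\pi^{3/2})$. With $s=4\ell/\pi$, both
$M-m$ and $rm'$ are at most $Ms/r$. Then (\ref{E:twosided}) yields
\begin{equation}\label{E:Kepler}
 1-\frac{2s}{r}\le\frac{\Md}{M}\le1+\frac sr.
\end{equation}
Let the orbital speed be nondecreasing on $[a,b]$. Then $\Md/r$ is
nondecreasing there. If $b>4s$, take $r=\max(a,4s)$ to obtain
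\[
 \frac{r-2s}{r^2}\le\frac{b+s}{b^2}<\frac1{b-s}.
\]
It follows that $b<s+r^2/(r-2s)\le r+5s\le a+9s$. The conclusion
$b-a<9s$ is trivially true when $b\le4s$.

The Lorentzian has the further property that $r^4\rho$ is increasing, so
\[
 M-m=4\pi\int_r^\infty t^2\rho(t)\,dt\ge4\pi r^3\rho=rm'.
\]
Hence $\delta=f-h_M^2=2(M-m)/r$ satisfies $0<-\dot\delta\le2\delta$. Let
\[
 T(f,w)=1-f+f(\dot w+w^2)-\tfrac12(1-w)\dot f
\]
be the expression for $8\pi r^2(\rho+p_t)$, so that $T(f,w)\ge0$. It is
affine in $f$ and vanishes at $(h_M^2,w_M)$. Using
$\dot w_M=-w_M(1+2w_M)$, we find for $r>2M$ that
\[
 T(f,w_M)=-\delta(1+w_M+w_M^2)-\tfrac12(1-w_M)\dot\delta<0.
\]
With $D=w-w_M$, subtraction gives
\[
 \dot D+(w+w_M+\dot h/h)D=\frac{T(f,w)-T(f,w_M)}{f}>0.
\]
So $e^{\nu/2}h_Mh\,D$ is strictly increasing. It tends to zero at
infinity by (\ref{E:falloff}), and therefore $D<0$. This means that
$\Md<M$. For $r\le2M$ the same inequality follows from $\Md<r/3$. We have
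obtained our third result.

\begin{theorem}\label{T:profiles}
Let a model with density $\rho_L$ or $\rho_G$ and $M>0$ obey the NEC, the
pressures being otherwise arbitrary. Put $\ell=\sqrt\theta$ or
$\ell=2\sqrt\theta$, respectively. Then (\ref{E:Kepler}) holds on every
circular orbit, with $s=4\ell/\pi$. Any interval on which the rotation
curve is flat or rising has length less than $36\ell/\pi$. For $\rho_L$,
moreover, $\Md<M$ on every circular orbit.
\end{theorem}

A Lorentzian source can therefore have a flat rotation curve over
$20$~kpc only if $\sqrt\theta>1.7$~kpc, and even then its mass must
exceed the dynamical mass.

\section{Conclusion}

In Ref.~\cite{KG}, stable orbits on a flat rotation curve are attributed
to Lorentzian smearing. Stability by itself places no condition on the
smearing. Combined with an energy condition and asymptotic flatness, it
places a condition on the total mass, and Theorem~\ref{T:least} gives
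that condition exactly. Pressure can raise the dynamical mass above the
total mass, but only by the sharp factors of Theorem~\ref{T:constants}.
For a Lorentzian source it cannot do so at all.

The observed ratio of dynamical to luminous mass reaches about ten in
some dwarf galaxies \cite{CF}, well beyond $e^{3/4}$. Our results assume
a static, spherically symmetric, isolated system, and stability refers to
test-particle orbits rather than to perturbations of the source. Within
that setting, a noncommutative-geometry background can produce such a
ratio with stable orbits only if its effective stress-energy tensor
violates the null energy condition.

\end{document}
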